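\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Cb}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Geometric Brownian motion with unbounded delay]
{Geometric Brownian motion with unbounded delay:\\ the moment that decides almost sure stability}
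\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scalar linear It\^o equation whose drift and diffusion coefficients depend on the whole past through arbitrary finite signed measures. The measures determine a deterministic index $\gamma\in[0,\infty]$, which is typically $1/\theta$ for tails of order $t^{-\theta}$. All solutions tend to zero almost surely if a moment of some order above $\gamma$ is asymptotically stable, and only if all moments of order below $\gamma$ are. For $\theta=1/2$ almost sure and mean square stability are equivalent, which gives an explicit necessary and sufficient condition.
\end{abstract}

\maketitle

\section{Introduction}

The geometric Brownian motion $dX=bX\,dt+\sigma X\,dW$ is the standard example of a system which can be stable in one sense and unstable in another. Its paths tend to zero exactly when $2b<\sigma^2$, and its $p$-th moment does so exactly when $p<1-2b/\sigma^2$. Almost sure stability thus amounts to the stability of some moment of small order. Arnold \cite{Arn} established this principle for non-degenerate linear systems without delay.

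We ask what becomes of the principle for the equation
\begin{equation}\label{eq.stoch}
 dX(t)=\Big(\int_{\Rp}X(t-u)\,\mu(du)\Big)dt+\Big(\int_{\Rp}X(t-u)\,\nu(du)\Big)dW(t),
\end{equation}
where $\mu$ and $\nu$ are finite signed measures on $\Rp=[0,\infty)$ and the initial history is bounded and continuous.

For measures of compact support, Appleby, Mao and Riedle \cite{AMR} characterised the mean square behaviour of \eqref{eq.stoch}. The threshold is $\norm{\nu*r}_{L^2}=1$, where $r$ is the resolvent of the drift. Mean square results for Volterra, perturbed and multidimensional equations are in \cite{MR,AL,AT}. The pathwise theory for bounded delay rests on Lyapunov exponents; see Mohammed and Scheutzow \cite{MS}, Scheutzow \cite{Sch}, and Ghani Varzaneh, Riedel and Scheutzow \cite{GRS}. When the memory fades slowly, stable solutions need not decay exponentially, and these exponents no longer decide stability. For such memory Appleby \cite{App03} showed that $p$-th mean integrability with $p\ge2$ implies almost sure convergence. For the undelayed noise $\sigma X(t)\,dW(t)$, decay rates were obtained in \cite{App04,AR}, and Appleby and Flynn \cite{AF} proved stabilisation by noise under exponentially fading memory. We know of no earlier result which locates the boundary of almost sure stability for \eqref{eq.stoch} with general measures.

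Here we locate it, with no assumption on the signs, regularity or decay of the measures, or on the stability of the drift. Let $\kappa$ be the supremum of the orders of the asymptotically stable moments. We introduce a deterministic \emph{memory index} $\gamma$ and prove that
\[
 \kappa>\gamma\quad\Longrightarrow\quad\text{almost sure stability}\quad\Longrightarrow\quad \kappa\ge\gamma\ \text{ and }\ \kappa>0 .
\]
For bounded delay $\gamma=0$, and the classical principle results. For tails of order $t^{-\theta}$ one has $\gamma=1/\theta$, barring a cancellation. Then noise cannot stabilise an unstable drift if $\theta<1$, and almost sure stability is a \emph{stronger} property than mean square stability if $\theta<1/2$. If $\theta=1/2$, the criterion of \cite{AMR} is necessary and sufficient for almost sure stability. The case of equality $\kappa=\gamma$ is decided here only for $\gamma=0$ and $\gamma=2$.

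As in \cite{AMR}, we work with the Volterra equation for the diffusion coefficient. The remote past keeps feeding small inputs into it. The noise amplifies each of them by a random factor with a power tail, as in Kesten's theory \cite{Kes} of random recursions. The main difficulty is that signed kernels allow cancellations, and we exclude these by resampling the Wiener process on two intervals. Restarting at stopping times, to link tails with the growth of moments, is a device used for positive partition functions by Junk and Lacoin \cite{JL}.

\section{Preliminaries}

Throughout, $\nu\neq0$, and $c,C$ are positive constants which may change from line to line. Let $\Cb$ be the space of bounded continuous functions on $(-\infty,0]$ with the supremum norm $\norm{\cdot}$. Put $x_t(u)=x(t+u)$ for $u\le0$, and write
\[
 F(x_t)=(\mu*x)(t),\qquad G(x_t)=(\nu*x)(t).
\]
For $\phi\in\Cb$, equation \eqref{eq.stoch} has a unique strong solution $X=X(\cdot,\phi)$ with $X_0=\phi$. The usual Picard and Gronwall arguments give the following facts. The solution is linear in $\phi$, and $E\norm{X_T}^p\le C_{p,T}\norm\phi^p$. Bounded pointwise convergence of histories implies locally uniform convergence of solutions in probability. Given $\F_\tau$, for a stopping time $\tau$, the process $X(\tau+\cdot)$ is a solution with history $X_\tau$. Measurability in $\Cb$ always refers to the cylindrical $\sigma$-field.

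Let $x(\cdot,\phi)$ solve $x'(t)=F(x_t)$ with $x_0=\phi$. The resolvent $r$ is given by $r'=\mu*r$ on $\Rp$, $r(0)=1$ and $r=0$ on $(-\infty,0)$. Set
\[
 g=\nu*r,\qquad \rho=\int_0^\infty g^2(t)\,dt,\qquad f_\phi(t)=G(x_t(\cdot,\phi)).
\]
The function $g$ is exponentially bounded and locally of bounded variation. Its Laplace transform is $\hat\nu(z)/(z-\hat\mu(z))$, so $\rho>0$. Put
\[
 Y(t)=G(X_t),\qquad M(t)=\int_0^tY(s)\,dW(s).
\]
Variation of constants gives, as in \cite{AMR},
\begin{equation}\label{eq.voc}
 X(t)=x(t,\phi)+\int_0^tr(t-s)\,dM(s),\qquad Y(t)=f_\phi(t)+\int_0^tg(t-s)\,dM(s).
\end{equation}
By the Paley--Wiener theorem \cite[Chapter 3]{GLS}, $r\in L^1(\Rp)$ if and only if $z\ne\hat\mu(z)$ for $\Re z\ge0$. In that case $r'\in L^1(\Rp)$, the functions $x(\cdot,\phi)$ and $f_\phi$ tend to zero, and
\begin{equation}\label{eq.gn}
 \sum_{n\ge0}g_n<\infty,\qquad\text{where } g_n:=\sup_{[n-1,n+1]}\abs g+\operatorname{Var}_{[n-1,n+1]}g .
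\end{equation}

For $f\in L^2_{\rm loc}(\Rp)$ let $\abs f_n$ be the norm of $f$ in $L^2(n,n+1)$. For $p>0$ let $\A^p$ be the space of all $f$ with $\norm f_p:=(\sum_n\abs f_n^p)^{1/p}<\infty$. For a continuous function $N$ put $o_n(N)=\sup_{n\le t\le n+1}\abs{N(t)-N(n)}$.

\begin{definition}
Equation \eqref{eq.stoch} is \emph{almost surely stable} if $X(t,\phi)\to0$ a.s.\ for every $\phi\in\Cb$. It is \emph{$p$-stable} if $E\abs{X(t,\phi)}^p\to0$ for every $\phi\in\Cb$. Its \emph{moment index} $\kappa$ is the supremum of all $p>0$ for which it is $p$-stable, with $\sup\emptyset=0$.

A \emph{$p$-continuation} of $\phi$ is a continuous function $x$ on $\R$, locally absolutely continuous on $\Rp$, such that $x_0=\phi$ and both $x'(t)-F(x_t)$ and $G(x_t)$ belong to $\A^p$. The \emph{memory index} $\gamma$ is the infimum of all $p>0$ such that every $\phi\in\Cb$ has a $p$-continuation, with $\inf\emptyset=\infty$.
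\end{definition}

The second notion is modelled on the finite cost condition of control theory. In terms of the control $u(t)=x'(t)-F(x_t)$, it asks for $u\in\A^p$ with $f_\phi+g*u\in\A^p$. If $r\in L^1(\Rp)$ and $p\ge1$, this just means $f_\phi\in\A^p$.

To evaluate $\gamma$, put
\[
 \Delta(t)=\nu(\Rp)\,\mu((t,\infty))-\mu(\Rp)\,\nu((t,\infty)).
\]
We say that the equation has \emph{memory of order $\theta>0$} if $(\abs\mu+\abs\nu)([n,n+1))=O(n^{-1-\theta})$ and $t^\theta\Delta(t)$ has a non-zero limit.

\begin{lemma}\label{le.gamma}
If $(\abs\mu+\abs\nu)((t,\infty))=O(t^{-\theta})$, then $\gamma\le1/\theta$. For memory of order $\theta$ we have $\gamma=1/\theta$, and the history $\phi=1$ has no $\gamma$-continuation. If $\Delta$ is eventually of one sign and $t^\epsilon\abs{\Delta(t)}\to\infty$ for all $\epsilon>0$, then $\gamma=\infty$.
\end{lemma}

\begin{proof}
For the first claim, continue $\phi$ by $x(t)=\phi(0)(1-t)^+$.

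Now let $x$ be a $p$-continuation of $\phi=1$. The functions $u=x'-\mu*x$ and $y=\nu*x$ satisfy $y'=\nu*u+\mu*y$ on $\R$. On $(-\infty,0)$ they equal $-\mu(\Rp)$ and $\nu(\Rp)$. Hence
\[
 \Delta=y'-\nu*(u\1_{\Rp})-\mu*(y\1_{\Rp})\qquad\text{a.e.\ on }\Rp .
\]
Both convolutions lie in $\A^p$ if $p\ge1$. For memory of order $\theta$ they do so whenever $p>1/(1+\theta)$. Let $\chi\ge0$ be a smooth bump function supported in $(0,1)$. Integration by parts shows that the sequence $\int\chi(t-n)\Delta(t)\,dt$ is in $\ell^p$. This forces $p\theta>1$ in the second situation and is impossible in the third.
\end{proof}

If $\Re z\ge0$, $z=\hat\mu(z)$ and $\hat\nu(z)=0$, then $\Re e^{zt}$ is a deterministic solution of \eqref{eq.stoch} which does not tend to zero. Each of our stability properties therefore implies that
\begin{equation}\label{eq.N}
 z-\hat\mu(z)\ \text{ and }\ \hat\nu(z)\ \text{ have no common zero with }\Re z\ge0 .
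\end{equation}
Under this condition $X$ is controlled by $Y$ and $M$.

\begin{lemma}\label{le.bezout}
Assume \eqref{eq.N}. Then $\sup_t\abs{X(t)}\le C\big(\norm\phi+\sup_k(\abs Y_k+o_k(M))\big)$, and $X(t)\to0$ on the event that $\abs Y_k+o_k(M)\to0$.
\end{lemma}

\begin{proof}
Let $\eta(t)=e^{-t}\1_{\Rp}(t)$, $a=\delta_0-\eta-\eta*\mu$ and $b=\eta*\nu$. The characters of the convolution algebra $\mathbb C\delta_0+L^1(\Rp)$ are the values of the Laplace transform at $\Re z\ge0$ and at $\infty$. The transforms $\hat a=(z-\hat\mu)/(z+1)$ and $\hat b=\hat\nu/(z+1)$ have no common zero there. So $a'*a+b'*b=\delta_0$ for some $a',b'$ in the algebra, and
\[
 X=a'*(a*X)+b'*(b*X).
\]
On $(-\infty,0]$ the functions $a*X$ and $b*X$ are bounded by $C\norm\phi$. On $\Rp$ they solve $d\xi=-\xi\,dt+dM$ and $d\xi=-\xi\,dt+Y\,dt$, respectively. Both assertions follow.
\end{proof}

Suppose that $r\in L^1(\Rp)$, and let $N$ be continuous on $(-\infty,0]$ with $\sup_ko_k(N)<\infty$. Integrating by parts on unit intervals, define $\chi(t)=\int_{-\infty}^tr(t-s)\,dN(s)$ for $t\le0$. Then $\norm\chi\le C\sup_ko_k(N)$, and $f_\chi$ equals
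\[
 \mathcal TN(t):=\int_{-\infty}^0g(t-s)\,dN(s),\qquad t\ge0 .
\]
For $p>\max\{\gamma,1\}$ the map $\phi\mapsto f_\phi$ is bounded from $\Cb$ to $\A^p$, by the closed graph theorem. Together with \eqref{eq.gn} this gives
\begin{equation}\label{eq.hankel}
 \norm{\mathcal TN}_p\le C_p\sup_ko_k(N),\qquad \norm{\mathcal TN}_1\le C\sum_ko_k(N).
\end{equation}
Part (b) of the next lemma carries the criterion of \cite{AMR} over to unbounded delay.

\begin{lemma}\label{le.ms}
{\rm(a)} If the equation is $1$-stable, then $r\in L^1(\Rp)$.

{\rm(b)} It is $2$-stable if and only if $r\in L^1(\Rp)$ and $\rho<1$.

{\rm(c)} If $r\in L^1(\Rp)$ and $p>\max\{\gamma,2\}$, then $\Gamma(t):=\int_t^\infty g^2=O(t^{-2/p})$.
\end{lemma}

\begin{proof}
In (a), $x(t,\phi)=EX(t,\phi)\to0$ for all $\phi$, which excludes roots of $z=\hat\mu(z)$ with $\Re z\ge0$. So let $r\in L^1(\Rp)$. By \eqref{eq.voc},
\[
 EY^2=f_\phi^2+g^2*EY^2,\qquad EX^2=x^2+r^2*EY^2 .
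\]
If $\rho<1$, the first equation is a defective renewal equation, and both functions tend to zero.

Let $N$ be independent of $W$, with increments on different unit intervals given by independent Wiener processes stopped on leaving $[-1,1]$. The associated history $\chi$ is bounded by a constant, and $E(\mathcal TN(t))^2\ge c\,\Gamma(t)$. Now \eqref{eq.hankel} and Jensen's inequality give $\sum_n\Gamma(n)^{p/2}<\infty$. As $\Gamma$ is monotone, (c) follows.

Suppose that the equation is $2$-stable. The uniform boundedness principle gives $\sup_tE\abs{X(t,\phi)}^2\le C\norm\phi^2$. By dominated convergence, $m(t)=EY(t)^2$ tends to zero also for the random history $\chi$. But $m\ge c\,\Gamma+g^2*m$. If $\rho\ge1$, then $\Gamma\ge1-g^2*1$, and comparison gives $m\ge c$. Hence $\rho<1$.
\end{proof}

\section{Amplification}

For a forcing $f\in L^2_{\rm loc}(\Rp)$ let $Y=Y^f$ be the solution of
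\begin{equation}\label{eq.Y}
 Y(t)=f(t)+\int_0^tg(t-s)Y(s)\,dW(s),
\end{equation}
and let $M=\int Y\,dW$. The Burkholder, Minkowski and Gronwall inequalities give
\begin{equation}\label{eq.local}
 \sup_{t\le T}\norm{Y(t)-f(t)}_{L^p}^2\le C_{p,T}\int_0^T\norm{f(s)}_{L^p}^2\,ds,\qquad p\ge2,
\end{equation}
where $L^p=L^p(\Omega)$ and $f$ may also be an adapted process. Given $\F_s$, the process $Y(s+\cdot)$ solves \eqref{eq.Y} with noise $W(s+\cdot)-W(s)$ and forcing
\[
 V_s(t)=f(s+t)+\int_0^sg(s+t-u)\,dM(u).
\]
For deterministic $f$ we have $V_s(t)=E[Y(s+t)\,|\,\F_s]$. Put
\[
 y_k=\abs{V_k}_0,\qquad y^*=\sup_{k\ge0}y_k,\qquad v_k=y_k+\abs Y_k+o_k(M).
\]
These quantities are seminorms in $f$. By \eqref{eq.local},
\begin{equation}\label{eq.vy}
 E[v_k^p\,|\,\F_k]\le C_p\,y_k^p\qquad\text{for all }p>0 .
\end{equation}
If $f=f_\phi$, then $V_k=f_{X_k}$, and so $y_k\le C\norm{X_k}$.

We compare every solution with the responses $Z_s:=Y^{g(s+\cdot)}$ to an impulse at time $-s$. For a weight $w:\Rp\to[0,1]$ let
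\[
 N_w(h)^2=\int_0^\infty w(t)h(t)^2\,dt,\qquad H_w^2=\int_0^2N_w(Z_s)^2\,ds .
\]
Fix $a\ge2$, and let a tilde mark objects driven by $\tilde W=W(a+\cdot)-W(a)$. Let $B$ be a Wiener process and $\xi$ an It\^o integrand on $[a-2,a]$, jointly independent of $\tilde W$. The map $f\mapsto\tilde Y^f$ is bounded and linear from $L^2(0,T)$ to $L^2(\Omega\times(0,T))$, so it commutes with integration against $\xi\,dB$. It therefore sends the forcing $\int_{a-2}^ag(a-s+\cdot)\xi(s)\,dB(s)$ to
\[
 I=\int_{a-2}^a\tilde Z_{a-s}\,\xi(s)\,dB(s).
\]
Given $\tilde W$, this is an It\^o integral in a Hilbert space. Hence, for $p\ge2$,
\begin{equation}\label{eq.freeze}
\begin{split}
 E[N_w(I)^2\,|\,\tilde W]&=\int_{a-2}^aN_w(\tilde Z_{a-s})^2\,E\xi(s)^2\,ds,\\
 E[N_w(I)^p\,|\,\tilde W]&\le C_p\,\tilde H_w^p\,\sup_sE\abs{\xi(s)}^p .
\end{split}
\end{equation}

The first lemma says that no choice of $f$ on $(1,\infty)$ can cancel the effect of $f$ on $[0,1]$.

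\begin{lemma}\label{le.restart}
There are an integer $\ell\ge4$ and $c>0$ such that
\[
 P\big(N_w(Y^f(\ell+\cdot))\ge c\abs f_0\,h\big)\ge c\,P(H_w\ge h)
\]
for all $f\in L^2_{\rm loc}(\Rp)$, all $h>0$ and all weights $w$ of compact support. Consequently, $EN_w(Y^f(\ell+\cdot))^p\ge c^{1+p}\abs f_0^p\,EH_w^p$ for all $p>0$ and all weights.
\end{lemma}

\begin{proof}
Let $U=\sum_{j\ge1}(g^2)^{*j}$. The terms with $j\ge2$ are continuous. The second term is positive on some interval $(\alpha,\beta)$, so the term of index $2j$ is positive on $(j\alpha,j\beta)$. These intervals cover a half-line. We can thus choose $\ell\ge4$ with $\inf_{[\ell-3,\ell]}U>0$.

We may assume $\abs f_0=1$. Let $W'$ be an independent Wiener process. For $i,j\in\{0,1\}$ define $W^{ij}$ from $W$ by using the increments of $W'$ on $[0,1]$ if $i=1$, and on $[\ell-2,\ell]$ if $j=1$. Let $Y^{ij}$ be the corresponding solutions of \eqref{eq.Y}, and put $D^j=Y^{0j}-Y^{1j}$.

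The response to $f\1_{(1,\infty)}$ does not involve the noise on $[0,1]$, so it cancels in $D^j$. To compute the moments of $D^j$ we may therefore take $f=0$ on $(1,\infty)$. Then, for $t>1$, the variables $Y^{0j}(t)$ and $Y^{1j}(t)$ are independent and centred given their common noise after time $1$. Also $EY^2=f^2+U*f^2$. With \eqref{eq.local} we obtain, for $t\in[\ell-2,\ell]$,
\[
 ED^j(t)^2=2\int_0^1U(t-s)f(s)^2\,ds\ge c,\qquad ED^j(t)^4\le C .
\]
The processes $D^0$ and $D^1$ agree up to time $\ell-2$. With $a=\ell$ this gives
\[
 J:=(D^0-D^1)(\ell+\cdot)=\int_{\ell-2}^\ell\tilde Z_{\ell-s}D^0(s)\,dW(s)-\int_{\ell-2}^\ell\tilde Z_{\ell-s}D^1(s)\,dW'(s).
\]
Given $\tilde W$, the two integrals are orthogonal. By \eqref{eq.freeze},
\[
 E[N_w(J)^2\,|\,\tilde W]\ge c\tilde H_w^2,\qquad E[N_w(J)^4\,|\,\tilde W]\le C\tilde H_w^4 .
\]
The Paley--Zygmund inequality yields $P(N_w(J)\ge c\tilde H_w\,|\,\tilde W)\ge c$. For the original $f$, the process $J$ is a signed sum of the four processes $Y^{ij}(\ell+\cdot)$, and these have the same conditional law given $\tilde W$. The first assertion follows from the triangle inequality. The second follows by integration and monotone convergence.
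\end{proof}

Write $N_\epsilon$ and $H_\epsilon$ for the weight $w(t)=e^{-\epsilon t}$, and define
\[
 \kappa_0=\sup\{p>0:\ EH_\epsilon^p<\infty\text{ for all }\epsilon>0\}.
\]
We call a forcing \emph{elementary} if it is of one of the following types:
\begin{enumerate}
\item[(E1)] $f$ vanishes on $(1,\infty)$ and $\abs{f(t)}\le1$ for all $t$;
\item[(E2)] $f=g*u$, where $u$ vanishes on $(1,\infty)$ and $\abs u_0\le1$;
\item[(E3)] $f$ vanishes on $(1,\infty)$ and $\abs f_0\le1$.
\end{enumerate}
Shifting a forcing to the right by an integer does not change the law of $y^*$.

\begin{lemma}\label{le.below}
If $0<p<\kappa_0$, then $E(y^*)^p\le C_p$ for all forcings of type {\rm(E1)} or {\rm(E2)}. If also $p<2$, the same holds for type {\rm(E3)}. Moreover, $\kappa_0<\infty$.
\end{lemma}

\begin{proof}
Take $s\in(p,\kappa_0)$, with $s<2$ for type (E3), and let $0<\epsilon\le1$. We claim that
\begin{equation}\label{eq.upper}
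 EN_\epsilon(Y(2+\cdot))^s\le C\,EH_\epsilon^s
\end{equation}
with $C$ independent of $\epsilon$. With $a=2$ we have
\[
 Y(2+\cdot)=\tilde Y^{f(2+\cdot)}+\int_0^2\tilde Z_{2-t}\,Y(t)\,dW(t).
\]
The first term vanishes for (E1). For (E2) it equals $\int_0^1\tilde Z_{2-t}u(t)\,dt$, whose $N_\epsilon$-norm is at most $\tilde H_\epsilon$. In both cases all moments of $Y$ are bounded on $[0,2]$, and \eqref{eq.freeze} gives \eqref{eq.upper}.

For (E3) let $Y^\alpha$ be the response to $f(\cdot-\alpha)$, $\alpha\in[0,1]$. The first term vanishes again, and $\int_0^1EY^\alpha(t)^2\,d\alpha\le C$ for $t\le2$ by \eqref{eq.local}. Thus
\[
 \int_0^1E[N_\epsilon(Y^\alpha(2+\cdot))^2\,|\,\tilde W]\,d\alpha\le C\tilde H_\epsilon^2 .
\]
The variable $N_\epsilon(Y^\alpha(2+\cdot))$ has the law of $N_\epsilon(Y(2-\alpha+\cdot))$, which is at least $e^{-1}N_\epsilon(Y(2+\cdot))$. As $s<2$, Jensen's inequality gives \eqref{eq.upper}.

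Let $\tau\le n$ be an integer-valued stopping time. Applying Lemma~\ref{le.restart} conditionally on $\F_\tau$, we get
\[
 EN_\epsilon(Y(2+\cdot))^s\ge e^{-\epsilon s(n+\ell)}EN_\epsilon(Y(\tau+\ell+\cdot))^s\ge c\,e^{-\epsilon s(n+\ell)}\,Ey_\tau^s\;EH_\epsilon^s .
\]
Now $0<EH_\epsilon^s<\infty$. We compare with \eqref{eq.upper}, cancel this factor and let $\epsilon\to0$. The result is $Ey_\tau^s\le C$. Hence $P(y^*>h)\le Ch^{-s}$, and $E(y^*)^p\le C_p$.

Suppose that $\kappa_0=\infty$. Choose a real $z>0$ above the exponential order of $g$ with $\hat g(z)\ne0$. Put $\lambda=1/\hat g(z)$ and $f=\1_{[0,1]}$. The function $m(t)=E[Y(t)e^{\lambda W(t)-\lambda^2t/2}]$ solves $m=f+\lambda\,g*m$. The bound just proved, \eqref{eq.vy} and H\"older's inequality give $\abs m_n\le C_pe^{\lambda^2n/(2(p-1))}$ for every $p>1$. So $\hat m(z)$ converges absolutely, and $\hat m(z)=\hat f(z)+\hat m(z)$. This contradicts $\hat f(z)>0$.
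\end{proof}

Above $\kappa_0$ the situation is reversed: a solution can remain bounded only if it is summable.

\begin{lemma}\label{le.above}
Let $q>\kappa_0$. For all $f\in L^2_{\rm loc}(\Rp)$ and $a,b>0$,
\begin{equation}\label{eq.above}
 P\Big(\sum_kv_k^q>b^q\Big)\le P(y^*>a)+C_q\,b^{-q}\,E(y^*\wedge a)^q .
\end{equation}
In particular, $\sum_kv_k^q<\infty$ a.s.\ if $y^*<\infty$ a.s., and $E(\sum_kv_k^q)^{p/q}\le C_{p,q}E(y^*)^p$ for $p<q$.
\end{lemma}

\begin{proof}
Let $H_{(n)}$ belong to the weight $\1_{[n,n+1]}$. The sequence $EH_{(n)}^q$ is unbounded, since otherwise $EH_\epsilon^q<\infty$ for all $\epsilon$. If $\abs f_0=1$, then \eqref{eq.vy}, Jensen's inequality and Lemma~\ref{le.restart} give, for $A>0$,
\[
 E\min\{Cy_{\ell+n}^q,A\}\ge E\min\{\abs Y_{\ell+n}^q,A\}\ge c\,E\min\{c^qH_{(n)}^q,A\}.
\]
Choose $n$ and then $A$ so that the right side exceeds $2C$. By scaling and conditioning, there are constants $m$ and $K$ such that, for all $f$ and $k$,
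\[
 E[\min\{y_{k+m},Ky_k\}^q\,|\,\F_k]\ge2y_k^q .
\]
Let $\tau=\min\{k:y_k>a\}\wedge T$ for an integer $T$. At most $m$ indices $k<\tau$ satisfy $k+m\ge\tau$. Therefore
\[
 2E\sum_{k<\tau}y_k^q\le E\sum_{k<\tau}\min\{y_{k+m},Ky_k\}^q\le E\sum_{k<\tau}y_k^q+mK^qE(y^*\wedge a)^q .
\]
By \eqref{eq.vy}, $E\sum_{k<\tau}v_k^q\le CE(y^*\wedge a)^q$. Letting $T\to\infty$ and using Markov's inequality gives \eqref{eq.above}. For the first consequence let $b\to\infty$ and then $a\to\infty$. For the second take $a=b$ and integrate against $b^{p-1}\,db$.
\end{proof}

\begin{lemma}\label{le.kappa}
If $G(\phi)\ne0$ and $\sup_{t\ge0}E\abs{X(t,\phi)}^p<\infty$, then $p\le\kappa_0$. In particular, $\kappa\le\kappa_0$.
\end{lemma}

\begin{proof}
By Kolmogorov's criterion, the $\frac13$-H\"older constant of $X$ on $[n,n+1]$ has $p$-th moment at most $CE\norm{X_n}^p$. Comparing $X$ with its values on a grid of mesh $1/m$, we find
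\[
 E\norm{X_{n+1}}^p\le(1+Cm^{-p/3})E\norm{X_n}^p+Cm .
\]
Since $m$ is arbitrary, $E\norm{X_n}^p$ grows more slowly than every exponential. So $EN_\epsilon(Y(\ell+\cdot))^p<\infty$ for all $\epsilon>0$. The function $f_\phi$ is continuous and $f_\phi(0)\ne0$. Lemma~\ref{le.restart} now gives $EH_\epsilon^p<\infty$.
\end{proof}

\section{Stability}

We can now compare the moment index with the memory index.

\begin{theorem}\label{th.main}
Let $\mu$ and $\nu\ne0$ be finite signed measures on $\Rp$. Then $\kappa<\infty$, and:
\begin{enumerate}
\item[{\rm(a)}] if $\kappa>\gamma$, then \eqref{eq.stoch} is almost surely stable;
\item[{\rm(b)}] if \eqref{eq.stoch} is almost surely stable, then $\kappa\ge\gamma$, $\kappa>0$, and
\[
 E\sup_{t\ge0}\abs{X(t,\phi)}^p\le C_p\norm\phi^p\qquad\text{for all }0<p<\kappa;
\]
\item[{\rm(c)}] if \eqref{eq.N} holds and \eqref{eq.stoch} is not almost surely stable, then $X(\cdot,\phi)$ is almost surely unbounded for all $\phi$ outside a meagre subset of $\Cb$.
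\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas \ref{le.below} and \ref{le.kappa} give $\kappa\le\kappa_0<\infty$.

We begin with (a). Since $\kappa>0$, condition \eqref{eq.N} holds. By Lemmas \ref{le.above} and \ref{le.bezout}, it suffices to show that $y^*<\infty$ a.s.\ for $f=f_\phi$.

\smallskip\noindent\emph{The case $\gamma<1$.}
Take $\gamma<p<\min\{\kappa,1\}$. Then $f=h-g*u$ with $h,u\in\A^p$. So $f$ is a locally finite combination of shifted forcings of types (E3) and (E2), with coefficients $\abs h_n$ and $\abs u_n$. As $(y^*)^p$ is subadditive in $f$, Lemma~\ref{le.below} gives $E(y^*)^p\le C(\norm h_p^p+\norm u_p^p)$.

\smallskip\noindent\emph{The case $1\le\gamma<2$.}
Take $\gamma<p<\min\{\kappa,2\}$ and $q>\max\{\kappa_0,2\}$. By Lemma~\ref{le.ms}, $r\in L^1(\Rp)$, and so $f\in\A^p$. Let $\mathbf V(f)$ be the sequence $(V_k|_{[0,1]})_{k\ge0}$. Its norm in $\ell^q(L^2(0,1))$ is $(\sum_ky_k^q)^{1/q}$, and its mean has norm $\norm f_q$. Put
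\[
 f^n=f\1_{[n,n+1)},\qquad d_n=\mathbf V(f^n)-E\mathbf V(f^n).
\]
Lemmas \ref{le.below} and \ref{le.above} give $E\norm{d_n}^p\le C\abs f_n^p$.

The variable $d_n$ depends only on the increments of $W$ after time $n$. Its components of index $k\le n$ vanish. Given the increments after $n+1$, the other components are linear in the forcing $V_{n+1}$ of $f^n$, which is centred and independent of those increments. So the $d_n$ are reversed martingale differences.

The space $\ell^q(L^2)$ is $2$-uniformly smooth. Martingale differences in such a space satisfy $E\norm{\sum d_n}^p\le C\sum E\norm{d_n}^p$ for $1\le p\le2$; see Pisier \cite{Pis}. The first $T$ components of $\mathbf V(f)$ involve only the $f^n$ with $n<T$. Monotone convergence therefore gives $E(\sum_ky_k^q)^{p/q}\le C\norm f_p^p$.

\smallskip\noindent\emph{The case $\gamma\ge2$.}
Take $\gamma<p<q<\kappa$. By Lemma~\ref{le.ms} we have $r\in L^1(\Rp)$, $\rho<1$ and $\Gamma(t)=O(t^{-2/p})$. Also $f\in\A^p$. Let $\HH_s$ be the space of progressive processes in $L^s(\Rp\times\Omega)$. For $0\le\epsilon\le1$ put
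\[
 K_\epsilon h(t)=\int_0^te^{-\epsilon(t-u)}g(t-u)h(u)\,dW(u).
\]
Let $R_\epsilon h$ be the solution of $Y=h+K_\epsilon Y$, so that $R_\epsilon h=e^{-\epsilon\,\cdot}R_0(e^{\epsilon\,\cdot}h)$. We show that $R_0$ is bounded on $\HH_p$.

For $s\ge2$, the Burkholder, Minkowski and Young inequalities bound the norm of a stochastic convolution on $\HH_s$ by $C_s$ times the $L^2$-norm of its kernel. Hence, with $\eta=1/(2p)$,
\begin{equation}\label{eq.Keps}
 \norm{K_\epsilon-K_0}_{\HH_s}\le C\big(\rho\epsilon+\Gamma(\epsilon^{-1/2})\big)^{1/2}\le C\epsilon^\eta .
\end{equation}

Next let $h\in\HH_q$ vanish outside $[0,1]$ and have norm one, and let $Y=R_0h$. By \eqref{eq.local}, $\abs Y_0$ and $o_0(M)$ are bounded in $L^q$. Integration by parts gives $\abs{V_1}\le g_{j+1}o_0(M)$ on $[j,j+1]$. Given $\F_1$, the forcing $V_1$ is thus a combination of shifted forcings of type (E1) with summable coefficients. Lemma~\ref{le.below} and \eqref{eq.vy} give $\sup_mE\abs Y_m^q\le C$. By \eqref{eq.gn} and Burkholder's inequality, $\sup_t\norm{Y(t)-h(t)}_{L^q}\le C$. The same argument applies to every unit interval. Splitting a general $h$ into such pieces and using Young's inequality, we obtain
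\begin{equation}\label{eq.Reps}
 \norm{R_\epsilon}_{\HH_q}\le C/\epsilon .
\end{equation}

Suppose that $R_0$ is bounded on $\HH_s$ for some $s\in[2,q)$. This is true for $s=2$, because $\rho<1$. By \eqref{eq.Keps} and a Neumann series, $\norm{R_\epsilon-R_0}_{\HH_s}\le C\epsilon^\eta$ for small $\epsilon$. Let
\[
 1/s'=(1-\lambda)/s+\lambda/q,\qquad 0\le\lambda\le\eta/4 .
\]
The optional projection is a contraction of each $L^s$ onto $\HH_s$, so the Riesz--Thorin theorem applies to these spaces. With \eqref{eq.Reps} it shows that $R_\epsilon$ is bounded on $\HH_{s'}$ for small $\epsilon$, and that
\[
 \norm{R_\epsilon-R_{\epsilon/2}}_{\HH_{s'}}\le C\epsilon^{(1-\lambda)\eta-\lambda}\le C\epsilon^{\eta/2}.
\]
So $R_{2^{-j}}$ converges in operator norm on $\HH_{s'}$. By \eqref{eq.Keps} the limit inverts $I-K_0$, and hence equals $R_0$. After finitely many such steps we reach $s'=p$.

Finally, $\norm{K_0f(t)}_{L^p}^2\le C(g^2*f^2)(t)$, so $K_0f\in\HH_p$ by \eqref{eq.gn}. Thus $Y^f-f=R_0K_0f\in\HH_p$, and $\sum_kEy_k^p\le\sum_kE\abs{Y^f}_k^p<\infty$. This proves (a).

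\smallskip
We prove (b) and (c) in four steps. Let $\mathcal B$ be the closed unit ball of $\Cb$.

\smallskip\noindent\emph{Step 1: uniform bounds.}
Assume only that the solution is bounded with positive probability for a non-meagre set of histories. The sets
\[
 \Big\{\phi:\ P\big(\sup_{t\ge0}\abs{X(t,\phi)}\le j\big)\ge1/j\Big\},\qquad j\in\mathbb N,
\]
are closed. One of them therefore contains a ball $\phi_0+\epsilon\mathcal B$. For $\phi\in\mathcal B$ consider the histories $\phi_0+i\epsilon\phi/(2j)$, $1\le i\le2j$. By Bonferroni's inequality, two of the corresponding solutions are simultaneously bounded by $j$ with probability at least $\delta=1/(2j^2)$. Subtracting them, we find $K\ge1$ such that
\[
 P\big(\sup_{t\ge0}\abs{X(t,\phi)}\le K\big)\ge\delta\qquad\text{for all }\phi\in\mathcal B .
\]
Restart the solution when $\abs X$ first reaches the levels $(2K)^i$. This shows that level $(2K)^i$ is reached with probability at most $(1-\delta)^i$. Hence $\sup_{\phi\in\mathcal B}E\sup_t\abs{X(t)}^p<\infty$ for some $p>0$, and $\kappa_0>0$ by Lemma~\ref{le.kappa}.

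Let $q>\kappa_0$. Since $y_k\le C\norm{X_k}$, Lemma~\ref{le.above} shows that the variables $\sum_kv_k^q$, $\phi\in\mathcal B$, form a tight family. Under \eqref{eq.N}, Lemma~\ref{le.bezout} now gives almost sure stability. This proves (c).

Let $h_k$ be the $\frac13$-H\"older constant of $M$ on $[k,k+1]$, and let $m>\max\{15,5q\}$. For $s,t\in[k,k+1]$, the conditional $L^m$-norm of $M(t)-M(s)$ given $\F_k$ is at most
\[
 C\min\{y_k,\norm{X_k}\abs{t-s}^{1/2}\}\le Cy_k^{1/5}\norm{X_k}^{4/5}\abs{t-s}^{2/5}.
\]
Kolmogorov's criterion gives $E[h_k^m\,|\,\F_k]\le Cy_k^q\norm{X_k}^{m-q}$. Sum this over all $k$ before the first index at which $\norm{X_k}$ or $\sum_{j\le k}y_j^q$ exceeds a given level. It follows that the variables $\sup_kh_k$, $\phi\in\mathcal B$, are also tight.

From now on we assume almost sure stability, so that Step 1 and \eqref{eq.N} apply.

\smallskip\noindent\emph{Step 2: $\gamma\le\kappa_0$.}
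Let $\kappa_0<s<q$. By Step 1 there is $K$ such that each $\phi\in\mathcal B$ has a sample path $X$ with $\sum_kv_k^s\le K$ and $\sup_kh_k\le K$. We smooth this path into a $q$-continuation. Let $M^\epsilon$ be the piecewise linear interpolation of $M$ with mesh $\epsilon$, where $1/\epsilon\in\mathbb N$. Put $D=(M-M^\epsilon)\1_{\Rp}$ and $z_k=\sup_{[k,k+1]}\abs D$. Then
\[
 \abs{(M^\epsilon)'}_k\le2v_k/\epsilon,\qquad z_k\le2\min\{v_k,K\epsilon^{1/3}\},\qquad \sum_kz_k^q\le C\epsilon^{(q-s)/3}.
\]
If $q\ge1$, then $x=X-D$ is a $q$-continuation, since $x'-\mu*x=(M^\epsilon)'+\mu*D$ and $\nu*x=Y-\nu*D$.

If $q<1$, the convolutions with $D$ need not lie in $\A^q$. For $T\in\mathbb N$ consider the finite cost
\[
 c_T=\sup_{\phi\in\mathcal B}\ \inf_{u\in L^2_{\rm loc}}\ \sum_{n<T}\big(\abs u_n^q+\abs{f_\phi+g*u}_n^q\big).
\]
Let $x^k=D\1_{[k,k+1]}$ on $(-\infty,k+1]$. Continue $x^k$ beyond $k+1$ with a control $u^k$ whose cost over the next $T$ unit intervals is at most $(1+c_T)z_k^q$. The function $x=X-\sum_kx^k$ has history $\phi$ and is locally absolutely continuous on $\Rp$. There it satisfies
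\begin{align*}
 x'-\mu*x&=(M^\epsilon)'+\sum_k\big((\mu*x^k)\1_{[k,k+1]}-u^k\1_{(k+1,\infty)}\big),\\
 \nu*x&=Y-\sum_k\nu*x^k .
\end{align*}
The cost is subadditive, so $c_T\le C_\epsilon+C\epsilon^{(q-s)/3}(1+c_T)$ with constants independent of $T$. A small $\epsilon$ gives $\sup_Tc_T<\infty$. For each $\phi$, nearly optimal controls have a weak limit point $u$ in $L^2_{\rm loc}$ as $T\to\infty$. By weak lower semicontinuity, $u$ and $f_\phi+g*u$ lie in $\A^q$. Thus $\gamma\le q$.

\smallskip\noindent\emph{Step 3: the remote past is negligible.}
We claim that
\[
 \delta_L:=\sup\Big\{P\big(\sup_{t\ge0}\abs{X(t,\phi)}\ge1\big):\ \phi\in\mathcal B,\ \phi=0\text{ on }[-L,0]\Big\}
\]
tends to zero as $L\to\infty$. Suppose instead that $\delta_L>\delta>0$ for all $L$. On a fixed time interval the solutions in question tend to zero in probability as $L\to\infty$. The histories can also be approximated, boundedly and pointwise, by histories of compact support. So there are $\phi_j\in\mathcal B$, with disjoint compact supports moving to $-\infty$, such that
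\[
 P\big(\sup_{t\ge j}\abs{X(t,\phi_j)}>1/2\big)>\delta/2 .
\]
Let $\phi=\sum_j\pm\phi_j$, with independent fair signs which are independent of $W$. Changing the $j$-th sign changes the solution by $\pm2X(\cdot,\phi_j)$. Hence $P(\sup_{t\ge j}\abs{X(t,\phi)}>1/2)\ge\delta/4$ for all $j$. But for each fixed choice of signs this probability tends to zero, a contradiction.

\smallskip\noindent\emph{Step 4: moments below $\kappa_0$.}
Let $0<p<\kappa_0$, and put
\[
 S_T(\phi)=E\sup_{0\le t\le T}\abs{X(t,\phi)}^p,\qquad A_T=\sup_{\phi\in\mathcal B}S_T(\phi)<\infty .
\]
For $\phi\in\mathcal B$ let $\Xi(t)$ be the larger of $\norm{X_t}$ and the $\frac13$-H\"older constant of $X$ on $[0,t]$. This process is continuous, because $X$ is locally $\frac25$-H\"older on $\Rp$. Let $\tau$ be its hitting time of a level $K\ge2$. By Step 1, $\epsilon_K:=\sup_{\phi\in\mathcal B}P(\tau<\infty)$ tends to zero as $K\to\infty$.

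On $\{\tau<\infty\}$, average the function $t\mapsto X(t\vee0)$ over the windows $[t-K^{-3},t]$, $t\le\tau$. The result is bounded by $K$, has Lipschitz constant at most $K^3$, and differs from $X$ by at most $3$. Given $L\in\mathbb N$, a piecewise linear cut-off yields $X_\tau=\chi_1+\chi_2+\chi_3$, where
\begin{itemize}
\item $\norm{\chi_1}\le3$;
\item $\chi_2$ is supported in $[-L-1,0]$ and has Lipschitz constant at most $2K^3$;
\item $\chi_3$ vanishes on $[-L,0]$ and $\norm{\chi_3}\le K$.
\end{itemize}
Clearly $S_T(\chi_1)\le3^pA_T$. Restarting at level $K$ gives $S_T(\chi_3)\le K^p(1+\delta_LA_T)$.

For $\chi_2$, shift time by $L+1$. The history becomes $r*u$ on $[0,L+1]$, where $u$ is bounded by a constant $C_{K,L}$ and vanishes outside this interval. The shifted forcing is $g*u-(g*u)\1_{[0,L+1)}$. This is a finite combination of shifted forcings of types (E2) and (E1). Lemmas \ref{le.below}, \ref{le.above} and \ref{le.bezout} give $S_T(\chi_2)\le C_{K,L}$ for all $T$.

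Restarting at $\tau$, we conclude that
\[
 A_T\le C_{K,L}+\big(9^p\epsilon_K+3^pK^p\delta_L\big)A_T .
\]
Choose $K$ and then $L$ so that the bracket is below $1/2$. Then $\sup_TA_T<\infty$. By dominated convergence the equation is $p$-stable. Hence $\kappa=\kappa_0$, and Steps 1 and 2 complete the proof of (b).
\end{proof}

The moment index can be estimated through $\rho$. Replace $\nu$ by $\sigma\nu$ with $\sigma>0$, and call the solution $X^\sigma$. This leaves $\gamma$ unchanged. Iteration of \eqref{eq.voc} gives $X^\sigma(t)=\sum_n\sigma^nJ_n(t)$, with $J_n(t)$ in the $n$-th Wiener chaos. Nelson's hypercontractivity theorem \cite{Nel} therefore gives
\begin{equation}\label{eq.nelson}
 \norm{X^{\sigma'}(t)}_{L^q}\le\norm{X^\sigma(t)}_{L^p}\qquad\text{if }1<p\le q,\quad(q-1)\sigma'^2\le(p-1)\sigma^2 .
\end{equation}
Take $p=2$ or $q=2$ and use Lemma~\ref{le.ms}(b). For $r\in L^1(\Rp)$ we obtain
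\begin{equation}\label{eq.kapparho}
 \kappa\ge1+1/\rho\quad\text{if }\rho<1,\qquad\qquad\kappa\le1+1/\rho\quad\text{if }\rho>1 .
\end{equation}

\begin{corr}\label{co.cases}
{\rm(a)} If $\gamma=0$, in particular if the delay is bounded, then \eqref{eq.stoch} is almost surely stable if and only if it is $p$-stable for some $p>0$.

{\rm(b)} If $\gamma<2$, then $2$-stability implies almost sure stability. If $\gamma>2$, then almost sure stability implies $2$-stability.

{\rm(c)} If $\gamma=\infty$, or if $\gamma>1$ and $r\notin L^1(\Rp)$, then \eqref{eq.stoch} is not almost surely stable.

{\rm(d)} Let $1<\gamma<\infty$ and $r\in L^1(\Rp)$. Then there is $\sigma_c>0$ such that the equation with measures $\mu$ and $\sigma\nu$ is almost surely stable for $\sigma<\sigma_c$ and is not for $\sigma>\sigma_c$. The number $\sigma_c^2\rho$ lies in the closed interval with end points $1$ and $1/(\gamma-1)$.
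\end{corr}

\begin{proof}
Parts (a) to (c) follow from Theorem~\ref{th.main} and Lemma~\ref{le.ms}(a). In (d), suppose that the equation is almost surely stable at $\sigma$. Then it is $p$-stable for all $p<\gamma$. By \eqref{eq.nelson}, the moment index at any $\sigma'<\sigma$ is at least $1+(\gamma-1)\sigma^2/\sigma'^2>\gamma$. So the stable intensities form an interval. The bounds on its end point follow from \eqref{eq.kapparho}.
\end{proof}

For $\gamma=2$ the two bounds in (d) coincide, and the critical intensity can be decided as well.

\begin{theorem}\label{th.two}
Let $\gamma=2$. Then \eqref{eq.stoch} is almost surely stable if and only if $r\in L^1(\Rp)$ and either $\rho<1$, or $\rho=1$ and $f_\phi\in L^2(\Rp)$ for every $\phi\in\Cb$. In particular, for memory of order $1/2$,
\[
 \text{almost sure stability}\iff\text{$2$-stability}\iff r\in L^1(\Rp)\text{ and }\norm{\nu*r}_{L^2(\Rp)}<1 .
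\]
\end{theorem}

\begin{proof}
By Theorem~\ref{th.main}, Lemma~\ref{le.ms}(a) and \eqref{eq.kapparho}, only the case $r\in L^1(\Rp)$, $\rho=1$ needs attention. Write $f=f_\phi$.

Suppose that $f\in L^2(\Rp)$. Then $f+\int_0^tg(\cdot-s)\,dM(s)$ is a martingale in $L^2(\Rp)$ with quadratic variation $\int_0^tY^2$. Its squared norm is $\int_0^tY^2+\int_0^\infty V_t^2$. So $\int_0^\infty V_t^2$ is a non-negative martingale, and $y^*<\infty$ a.s. Lemmas \ref{le.above} and \ref{le.bezout} give $X(t)\to0$ a.s.

Conversely, assume almost sure stability, and let $q>\max\{\kappa_0,2\}$. Let $\tau$ be the first time $t$ at which $\sum_ko_k(M(\cdot\wedge t))^q$ reaches $K^q$. By Lemma~\ref{le.above}, $P(\tau=\infty)>0$ for some $K$. Put $S=\tau\wedge T$ and $\Phi=\int_0^Sg(\cdot-s)\,dM(s)$. Then $\Phi$ is centred, $E\int_0^\infty\Phi^2=E\int_0^SY^2$, and $Y=f+\Phi$ on $[0,S]$. Consequently,
\begin{equation}\label{eq.energy}
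 E\int_0^Sf^2=E\int_S^\infty\Phi^2+2E\int_S^Tf\,\Phi .
\end{equation}

Write $\Phi(S+\cdot)=\sum_{j\ge0}\Psi_j$, where $\Psi_j$ is the contribution of the intervals $[k,k+1]$ with $2^{-j-1}K<o_k(M(\cdot\wedge S))\le2^{-j}K$. There are at most $2^{(j+1)q}$ such intervals. For $p>2$, \eqref{eq.hankel} gives
\[
 \norm{\Psi_j}_p\le C2^{-j},\qquad\norm{\Psi_j}_1\le C2^{j(q-1)}.
\]
Put $\lambda=1/(2q)$ and $1/s=\lambda+(1-\lambda)/p$, with $p$ so close to $2$ that $s<2$. H\"older's inequality gives $\norm{\Psi_j}_s\le C2^{-j/2}$. So $\norm{\Phi(S+\cdot)}_s$ is bounded by a constant independent of $T$. The exponent conjugate to $s$ exceeds $\gamma$, so $f$ lies in the corresponding space. The right side of \eqref{eq.energy} is therefore bounded in $T$, and $P(\tau=\infty)\int_0^\infty f^2<\infty$.

For memory of order $1/2$, Lemma~\ref{le.gamma} shows that $\gamma=2$ and that $f_\phi\notin L^2(\Rp)$ for $\phi=1$. The last assertion now follows from Lemma~\ref{le.ms}(b).
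\end{proof}

\begin{rem}
The only equations whose almost sure stability is not decided by Theorems \ref{th.main} and \ref{th.two} are those with $\kappa=\gamma\notin\{0,2\}$. For $\gamma>1$ this concerns at most one noise intensity, by Corollary~\ref{co.cases}(d). Theorem~\ref{th.two} suggests that the answer in this case depends on finer properties of the memory than $\gamma$.
\end{rem}

\begin{ex}
Let $k(u)=(4\pi u^3)^{-1/2}e^{-1/(4u)}$, so that $\hat k(z)=e^{-\sqrt z}$. For $b,d\ne0$ and $c\in\R$ the equation
\[
 dX(t)=bX(t)\,dt+\Big(cX(t)+d\int_0^\infty X(t-u)k(u)\,du\Big)dW(t)
\]
has memory of order $1/2$. By Theorem~\ref{th.two} and Plancherel's formula, it is almost surely stable if and only if
\[
 b<0\qquad\text{and}\qquad\int_0^\infty\frac{\abs{c+d\,e^{-\sqrt{i\omega}}}^2}{b^2+\omega^2}\,d\omega<\pi .
\]
\end{ex}

\begin{ex}
Let $k(u)=\theta u^{-1-\theta}\1_{[1,\infty)}(u)$, $\epsilon>0$ and $\sigma\ne0$. The equation
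\[
 dX(t)=\big(bX(t)+\epsilon\,(k*X)(t)\big)dt+\sigma X(t)\,dW(t)
\]
has $\gamma=1/\theta$. Put $\beta=1-2b/\sigma^2$, and let $\Phi(t)=e^{(b-\sigma^2/2)t+\sigma W(t)}$. Then
\[
 X(t)=\Phi(t)\phi(0)+\epsilon\int_0^t\frac{\Phi(t)}{\Phi(s)}(k*X)(s)\,ds .
\]
For $\phi=1$ this gives $X\ge\Phi$, so $\kappa\le\beta^+$. Hence the equation is not almost surely stable for any $\epsilon>0$ if $\theta\beta<1$.

If $\theta\beta>1$, take $1/\theta<p<\beta$ and put $s=p\wedge1$. Let $k_i=\int_{i-1}^{i+1}k$ and $m_n=(E\sup_{[n,n+1]}\abs X^p)^{s/p}$. On $[j,j+1]$ the function $k*X$ is $\F_j$-measurable, so the same formula gives
\[
 m_n\le Ce^{-cn}\norm\phi^s+C\epsilon^s\sum_{j=0}^ne^{-c(n-j)}\sum_{i\ge1}k_i^s\,m_{j-i}.
\]
As $\sum_ik_i^s<\infty$, this renewal inequality is defective for small $\epsilon$. Then $m_n\to0$, and the equation is almost surely stable by Theorem~\ref{th.main}. An arbitrarily weak memory thus moves the boundary of almost sure stability from $2b=\sigma^2$ to $2b=(1-1/\theta)\sigma^2$.

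For instance, let $b=-1$, $\sigma=1$ and $\theta=\epsilon=1/4$. Then $r\in L^1(\Rp)$ and $\rho\le\frac12(1-\epsilon)^{-2}=8/9$, while $\theta\beta=3/4$. Every solution tends to zero in mean square, and yet the solution with a generic history is almost surely unbounded.
\end{ex}

\end{document}
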